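\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3.2cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Sharp rough Frobenius theorems]{Sharp Frobenius theorems for exterior differential systems driven by H\"older functions}
\author{Claude}
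\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact range of exponents for Frobenius theorems on Pfaff systems $\dd\theta=f(\cdot,\theta)\,\dd g$, where $g$ is $\beta$-H\"older and $f$ has $\gamma$-H\"older derivatives with respect to $g$ and to the unknown. For $\beta(2+\gamma)>2$, Stepanov and Trevisan solved such systems when $\dd g^i\wedge\dd g^j=0$, and in an involutive diagonal case, and conjectured a common generalization. We show that their first theorem holds precisely when $\beta\ge2/3$ and $\gamma+2\beta\ge2$. For arbitrary $g$, solvability is equivalent to the vanishing of the curvature precisely when both inequalities are strict. This proves the conjecture. As a by-product, every $2/3$-H\"older map from a cube to the Heisenberg group factors through a tree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classical Frobenius theorem says that a Pfaff system can be solved for all initial data exactly when its curvature vanishes. The curvature contains derivatives and products of the coefficients, so each weakening of regularity calls for a new argument. Such arguments are known for Lipschitz \cite{Si} and log-Lipschitz \cite{Ya} distributions, for certain continuous ones \cite{LTW}, and for linear systems with antisymmetric $L^2$ coefficients \cite{Lit,Li}. Stepanov and Trevisan \cite{ST} considered systems whose coefficients are no longer functions, but contain differentials of H\"older functions. This paper determines how much regularity is needed in their setting.

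\subsubsection*{A motivating example}
Given $g\in C^\beta(I^m;\R^k)$ and $f\colon I^m\times\R^d\to\R^{d\times k}$, a solution of $\dd\theta=f(\cdot,\theta)\,\dd g$ is a continuous map $\theta\colon I^m\to\R^d$ such that
\begin{equation}\label{eq:pfaff}
\theta(q)-\theta(p)=f(p,\theta(p))\,(g(q)-g(p))+o(|q-p|)
\end{equation}
uniformly in $p,q$. We call the system \emph{integrable} if, for every $(p_0,\vartheta)\in I^m\times\R^d$, it has a solution on $I^m$ with $\theta(p_0)=\vartheta$.

Suppose that $f$ has $\gamma$-H\"older derivatives with respect to $g$ and to the unknown. Along a path, \eqref{eq:pfaff} is then a Young differential equation, which is well posed if $\beta(1+\gamma)>1$. The difficulty is to show that the result does not depend on the path. For instance, let $k=d=1$ and $f=v(p)$, with $\dd v=h\,\dd g$. Integrability then amounts to the chain rule
\begin{equation}\label{eq:chain}
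\dd h\wedge\dd g=0\quad\Longrightarrow\quad\dd h\wedge\dd(g^2)=0 .
\end{equation}

The main theorem of \cite{ST}, Theorem 4.3 there, gives integrability when $\dd g^i\wedge\dd g^j=0$ for all $i,j$ and $\beta(2+\gamma)>2$. In the same range, \cite[Theorem 4.4]{ST} covers involutive systems with $g^i=g^i(p^i)$. That paper asks whether the range is optimal and when \eqref{eq:chain} fails. It also conjectures that it is enough to have, for each pair $i,j$, either $\dd g^i\wedge\dd g^j=0$ or involutivity. We know of no later progress on these questions.

\subsubsection*{Results}
Within the Young range $\beta(1+\gamma)>1$ we obtain the following exact conditions.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l}
hypothesis & implies integrability if and only if\\ \hline
$\dd g^i\wedge\dd g^j=0$ for all $i,j$ & $\beta\ge2/3$ and $\gamma+2\beta\ge2$\\
$g$ is real valued & $\beta+\gamma+\max\{\beta,\gamma\}\ge2$\\
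the curvature vanishes, $g$ is arbitrary & $\beta>2/3$ and $\gamma+2\beta>2$
\end{tabular}
\end{center}
The positive statements are Theorem~\ref{thm:null} and Corollary~\ref{cor:curv}, and the negative ones are Theorem~\ref{thm:sharp}. In the last row the hypothesis is also necessary. This row contains both theorems of \cite{ST} and proves the conjecture, in a range larger than $\beta(2+\gamma)>2$. It follows from Theorem~\ref{thm:general}, in which $f$ need not be differentiable with respect to $g$. Our theorems also allow separate exponents in $p$ and in the unknown, and in the unknown they require only the Young condition.

\subsubsection*{Related work and methods}
The exponent $2/3$ is familiar from the Heisenberg group $\mathbb H$. Z\"ust \cite{Z15} proved that $\beta$-H\"older maps from a cube to $\mathbb H$ factor through a tree if $\beta>2/3$. Wenger and Young \cite{WY} showed that this fails for $\beta<2/3$, and, as noted in \cite{ST}, their maps violate \eqref{eq:chain} when the two exponents are equal. Corollary~\ref{cor:tree} decides the remaining exponent $2/3$, of which we know no earlier treatment. Chain rules for Jacobians of H\"older maps with $\beta>2/3$ are also studied in \cite{GO}.

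We use the jets of \cite{ST} and the two-dimensional integral of \cite{Z11}. Our proofs combine a planar variant of the noncommutative sewing argument \cite{FPM} with a commutator estimate of the kind used in \cite{DL,CET}. The critical exponents are reached by a blow-up and a Liouville-type argument. The counterexamples are iterations in the style of Nash \cite{Na}; see \cite{Sc} for related constructions of H\"older maps under Pfaffian constraints.

\subsubsection*{Notation}
Throughout, $I$ is a compact interval and $m\ge2$. H\"older exponents lie in $(0,1]$, and $\beta>1/2$. We write $v_p=v(p)$ and $\delta v_{pq}=v_q-v_p$, and $[v]_\alpha$ is the H\"older seminorm. Results of \cite{ST} are numbered as in the arXiv version.

A \emph{path} $c$ is a polygonal line in $I^m$, parametrized by arc length on $[0,|c|]$. A \emph{rectangle} $Q\subseteq I^m$ is two-dimensional and oriented, with sides parallel to the axes. Its diameter is $r_Q$, and its boundary $\partial Q$ starts at a base vertex $p_Q$. Halving the sides $n$ times gives a family $\cD_n(Q)$ of $4^n$ rectangles. A function $F$ of rectangles is \emph{additive} if $F(Q)=\sum_{Q'\in\cD_1(Q)}F(Q')$. An additive function with $F(Q)=o(r_Q^2)$ vanishes.

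For $\alpha+\beta>1$, the Young integral \cite{Yo} satisfies
\begin{equation}\label{eq:young}
\Big|\int_s^t v\,\dd x-v_s\,\delta x_{st}\Big|\le C[v]_\alpha[x]_\beta|t-s|^{\alpha+\beta}.
\end{equation}
It obeys the product and chain rules. It passes to the limit under uniform convergence with bounded H\"older seminorms. The form $v\,\dd g$ is \emph{closed} if $\int_{\partial Q}v\,\dd g=0$ for all rectangles, and $\dd g^i\wedge\dd g^j=0$ means that $g^i\,\dd g^j$ is closed.

The areas $A^{ij}(Q)=\int_{\partial Q}g^i\,\dd g^j$ are additive, antisymmetric in $i,j$, and $O(r_Q^{2\beta})$. If $v\in C^\alpha$ and $\alpha+2\beta>2$, or if $v$ is constant, Z\"ust's integral \cite{Z11} is the additive function
\begin{equation}\label{eq:zust}
\int_Qv\,\dd g^i\wedge\dd g^j=\lim_{n\to\infty}\sum_{Q'\in\cD_n(Q)}v(p_{Q'})A^{ij}(Q')=v(p_Q)A^{ij}(Q)+O\big([v]_\alpha r_Q^{\alpha+2\beta}\big).
\end{equation}

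\section{Jets and the chain rule}

\subsection{Derivatives with respect to a map}
A map $v$ is \emph{$g$-differentiable}, with derivative $h=D_gv=(\partial_{g^i}v)_i$, if $h$ is continuous and $\delta v_{pq}=h_p\,\delta g_{pq}+o(|q-p|)$ uniformly. We then write $\dd v=h\,\dd g$.

\begin{theorem}[{\cite[Theorem 2.3 and Remark 2.4]{ST}}]\label{thm:jets}
Let $g\in C^\beta$ and $h\in C^\alpha$, with $\alpha+\beta>1$. Then $h\,\dd g$ is closed if and only if $\dd v=h\,\dd g$ for some $v$. In that case $v\in C^\beta$, $\delta v_{pq}=\int_ch\,\dd g$ for every Lipschitz curve $c$ from $p$ to $q$, and
$|\delta v_{pq}-h_p\,\delta g_{pq}|\le C[h]_\alpha[g]_\beta|q-p|^{\alpha+\beta}$.
\end{theorem}

\subsection{The critical exponent}
The point of the next lemma is that it allows equality in the condition on the exponents.

\begin{lemma}\label{lem:critical}
Let $\alpha+2\beta\ge2$, $u\in C^\beta(I^m)$, $g\in C^\beta(I^m;\R^k)$ and $h\in C^\alpha(I^m;\R^k)$. Assume that $h\cdot\dd g$ is closed, and that $\phi(u)\,\dd g^i$ is closed for all $i$ and all smooth $\phi\colon\R\to\R$. Then $\phi(u)\,h\cdot\dd g$ is closed for all smooth $\phi$.
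\end{lemma}

The proof is in Appendix~\ref{app:jets}, and its idea is as follows. In the critical case the exterior differential of $\phi(u)h\cdot\dd g$ is $\phi'(u)\omega$ for a bounded function $\omega$, which becomes constant after a blow-up. If this constant is not zero, the choice $\phi=\exp$ forces the integrals of $e^u$ to grow fast around every point. This cannot happen around an approximate maximum of $u$.

\begin{proposition}\label{prop:closed}
Let $\beta\ge2/3$, and let $g\in C^\beta(I^m;\R^k)$ satisfy $\dd g^i\wedge\dd g^j=0$ for all $i,j$. Then $\phi(g^j)\,\dd g^i$ is closed for all smooth $\phi$. If $v$ is $g$-differentiable, $D_gv\in C^\alpha$ and $\alpha+2\beta\ge2$, then every form $v\,\dd g^j$ is closed.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:critical} to $(g^j,g^j,g^i)$ in place of $(u,g,h)$, with both exponents equal to $\beta$. It shows that $\phi'(g^j)g^i\,\dd g^j=g^i\,\dd\phi(g^j)$ is closed, and integration by parts gives the first claim. We may therefore apply the lemma to $(g^j,g,D_gv)$, for each component of $v$. So $g^j\,\dd v$ is closed, and hence so is $v\,\dd g^j$.
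\end{proof}

\subsection{Trees and the chain rule}
A \emph{tree} is a uniquely arcwise connected metric space. A map \emph{factors through a tree} if it equals $\bar\varphi\circ\psi$, with $\psi$ a continuous map onto a tree and $\bar\varphi$ continuous.

\begin{theorem}[{Z\"ust \cite[Theorems 1.1 and 1.2]{Z15}}]\label{thm:zust}
Let $u,v\in C^\beta(I^m)$, $\beta>1/2$. If $u\,\dd v$, $u^2\,\dd v$ and $v^2\,\dd u$ are closed, then $(u,v)$ factors through a tree.
\end{theorem}

In \cite{Z15} the hypothesis is that, for every closed Lipschitz curve $c$, the winding number function of $(u,v)\circ c$ has vanishing moments of order $0$ and $1$. By the Green formula in \cite[Section 2]{Z15}, these moments are multiples of the integrals of the three forms along $c$. They vanish by Theorem~\ref{thm:jets}.

\begin{corollary}\label{cor:tree}
If $u,v\in C^{2/3}(I^m)$ and $\dd u\wedge\dd v=0$, then $(u,v)$ factors through a tree. So does every $2/3$-H\"older map from $I^m$ to the first Heisenberg group with its Carnot--Carath\'eodory distance.
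\end{corollary}

The next result answers the question of \cite[Example 5.4]{ST} about \eqref{eq:chain}.

\begin{theorem}[chain rule]\label{thm:chain}
Let $\alpha+\beta>1$. The following are equivalent.
\begin{enumerate}
\item For all real valued $g\in C^\beta(I^m)$ and $h\in C^\alpha(I^m)$, if $h\,\dd g$ is closed then $gh\,\dd g$ is closed.
\item $\alpha+\beta+\max\{\alpha,\beta\}\ge2$.
\end{enumerate}
\end{theorem}

If $\dd v=h\,\dd g$, then $gh\,\dd g=g\,\dd v$ is closed exactly when $v\,\dd g$ is. Corollary~\ref{cor:tree} and Theorem~\ref{thm:chain} are proved in Appendix~\ref{app:jets}.

\section{Frobenius theorems}

Fix $g\in C^\beta(I^m;\R^k)$, and let $f_1,\dots,f_k$ be the columns of $f=f(p,z)$.

\begin{definition}
Let $f$ be differentiable in $z$. We write $f\in\cF^{\alpha,\gamma}$ if, for some $L$,
\begin{gather*}
|f(p,0)|+|D_zf(p,z)|\le L,\qquad|f(p,z)-f(q,z)|\le L|p-q|^\alpha,\\
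|D_zf(p,z)-D_zf(q,w)|\le L(|p-q|^\alpha+|z-w|^\gamma).
\end{gather*}
We write $f\in\cG^{\alpha,\gamma}$ if every $f(\cdot,z)$ is $g$-differentiable, and both $D_gf$ and $D_zf$ are bounded and satisfy the last inequality.
\end{definition}

The coefficients considered in \cite{ST} belong to $\cG^{\gamma,\gamma}$. In the rest of this section we assume
\begin{equation}\label{eq:standing}
\alpha+\beta>1,\qquad\beta(1+\gamma)>1 .
\end{equation}
For $\alpha=\gamma$, both conditions follow from $\gamma+2\beta\ge2$. Theorem~\ref{thm:jets} gives $\cG^{\alpha,\gamma}\subseteq\cF^{\min\{\alpha,\beta\},\gamma}$. In both classes, a solution of \eqref{eq:pfaff} is $\beta$-H\"older and is determined by its value at one point (Lemma~\ref{lem:holonomy}).

\begin{theorem}[vanishing wedge products]\label{thm:null}
Let $f\in\cG^{\alpha,\gamma}$. The system \eqref{eq:pfaff} is integrable in each of the following cases:
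\begin{enumerate}
\item[(i)] $\dd g^i\wedge\dd g^j=0$ for all $i,j$, $\beta\ge2/3$ and $\alpha+2\beta\ge2$;
\item[(ii)] $k=1$ and $\alpha+\beta+\max\{\alpha,\beta\}\ge2$.
\end{enumerate}
\end{theorem}

Now let $g$ be arbitrary. Put $[f_i,f_j]=(D_zf_j)f_i-(D_zf_i)f_j$, and define the \emph{curvature}
\[
\cK_f(Q,z)=\int_{\partial Q}f(\cdot,z)\,\dd g+\sum_{i<j}\int_Q[f_i,f_j](\cdot,z)\,\dd g^i\wedge\dd g^j .
\]

\begin{theorem}[general case]\label{thm:general}
Let $f\in\cF^{\alpha,\gamma}$, with $\alpha\le\beta$ and $\alpha+2\beta>2$. The system \eqref{eq:pfaff} is integrable if and only if $\cK_f(Q,z)=0$ for all rectangles $Q$ and all $z\in\R^d$.
\end{theorem}

Both theorems are proved in Appendix~\ref{app:frob}. We explain here why they need less regularity in $z$ than \cite{ST}. Solving the system around a rectangle of diameter $r$ moves the initial value by $\cK_f$ plus an error. A direct Taylor expansion produces an error term of order $r^{\beta(2+\gamma)}$, and errors have to be $o(r^2)$ to sum to zero. We first mollify $f$ in $z$ at scale $\eta$, which replaces this term by one of order $r^{3\beta}$. Mollification creates curvature, but only through a commutator whose Lipschitz norm in $z$ is $O(\eta^\gamma)$. The total displacement is bounded by the size of this commutator, with a constant independent of $\eta$.

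For $f\in\cG^{\alpha,\gamma}$ put $R_{ij}=\partial_{g^i}f_j-\partial_{g^j}f_i+[f_i,f_j]$.

\begin{corollary}\label{cor:curv}
Let $f\in\cG^{\alpha,\gamma}$, with $\beta>2/3$ and $\alpha+2\beta>2$. The system \eqref{eq:pfaff} is integrable if and only if
\begin{equation}\label{eq:flat}
\sum_{i<j}\int_QR_{ij}(\cdot,z)\,\dd g^i\wedge\dd g^j=0\qquad\text{for all $Q$ and $z$.}
\end{equation}
In particular, it is integrable if for each pair $i<j$ either $\dd g^i\wedge\dd g^j=0$ or $R_{ij}\equiv0$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:general} applies with the exponent $\min\{\alpha,\beta\}$. Let $p=p_Q$ and
\begin{equation}\label{eq:rho}
\rho(q,z)=f(q,z)-f(p,z)-D_gf(p,z)\,\delta g_{pq}.
\end{equation}
By Theorem~\ref{thm:jets}, $[\rho(\cdot,z)]_\beta\le Cr_Q^\alpha$ on $Q$. Hence \eqref{eq:young} gives
\[
\int_{\partial Q}f(\cdot,z)\,\dd g=\sum_{i,j}\partial_{g^i}f_j(p,z)A^{ij}(Q)+O(r_Q^{\alpha+2\beta}).
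\]
By \eqref{eq:zust}, the difference between $\cK_f(Q,z)$ and the sum in \eqref{eq:flat} is additive and $o(r_Q^2)$. It is therefore zero.
\end{proof}

The involutivity conditions of \cite[Theorem 4.4]{ST}, in the form used in its proof, are $[f_i,f_j]=0$ and $\partial_{g^i}f_j=\partial_{g^j}f_i$. They imply $R_{ij}\equiv0$. Since $\beta(2+\gamma)>2$ implies $\beta>2/3$ and $\gamma+2\beta>2$, the corollary proves the conjecture of \cite[Section 5]{ST}.

\section{Examples and open questions}

Optimality rests on two constructions, carried out in Appendix~\ref{app:examples}.

\begin{proposition}\label{prop:scalar}
Let $\alpha+\beta>1$ and $\alpha+\beta+\max\{\alpha,\beta\}<2$. There are real valued $g,v\in C^\beta(I^2)$ and $h\in C^\alpha(I^2)$ such that $\dd v=h\,\dd g$, but $v\,\dd g$ is not closed.
\end{proposition}

\begin{proposition}\label{prop:vector}
Let $1/2<\beta<1$ and $\alpha=2-2\beta$. There are $g,v\in C^\beta([0,1]^2;\R^4)$ and a symmetric matrix field $h\in C^\alpha([0,1]^2;\R^{4\times4})$ such that $\dd v=h\,\dd g$ and $\int_{\partial Q}v\cdot\dd g=|Q|$ for every positively oriented rectangle $Q$.
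\end{proposition}

Thus a form with a symmetric derivative at every point need not be closed. This is a two-dimensional relative of Whitney's function that is not constant on a connected set of critical points \cite{Wh}.

\begin{theorem}[optimality]\label{thm:sharp}
In each of the following cases there are $g\in C^\beta(I^m;\R^k)$ and $f\in\cG^{\gamma,\gamma}$, with the stated properties, and a point near which \eqref{eq:pfaff} has no solution at all.
\begin{enumerate}
\item[(a)] If $\beta+\gamma+\max\{\beta,\gamma\}<2$: with $k=d=1$.
\item[(b)] If $\beta<2/3$: with $k=2$ and $\dd g^1\wedge\dd g^2=0$.
\item[(c)] If $\gamma+2\beta\le2$: with $k=4$, $d=1$ and all $R_{ij}\equiv0$.
\item[(d)] If $\beta\le2/3$: with $f$ independent of $p$ and satisfying \eqref{eq:flat}.
\end{enumerate}
\end{theorem}

\begin{proof}
We may take $m=2$, adding idle variables otherwise. A form that is closed near every point is closed. So in each case it suffices to show that a local solution would make the form $v\,\dd g$ of the relevant proposition locally closed.

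(a) Increasing $\gamma$ if necessary, assume that $\beta+\gamma>1$. Use Proposition~\ref{prop:scalar} with $\alpha=\gamma$, and the equation $\dd\theta=v\,\dd g$.

(b) Use Proposition~\ref{prop:scalar} with $\alpha=\beta$, and the system driven by $(g,h)$
\[
\dd\theta^1=\dd h,\qquad\dd\theta^2=\theta^1\,\dd g,\qquad\dd\theta^3=\theta^2\,\dd g .
\]
A local solution has $\theta^1=h+c_1$ and $\theta^2=v+c_1g+c_2$, with constants $c_1,c_2$. The last equation then makes $v\,\dd g$ closed.

(c) Use Proposition~\ref{prop:vector} and the equation $\dd\theta=v\cdot\dd g$. Here $R_{ij}=h_{ji}-h_{ij}=0$.

(d) Use Proposition~\ref{prop:vector} with $\alpha=\beta=2/3$. The system is driven by $(g,h)$, and its unknowns are a symmetric $4\times4$ matrix $M$, a vector $b\in\R^4$ and a scalar $\tau$:
\[
\dd M=\dd h,\qquad\dd b=M\,\dd g,\qquad\dd\tau=b\cdot\dd g .
\]
At a fixed $z=(M,b,\tau)$, the sum in \eqref{eq:flat} equals
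\[
\Big(0,\ \int_{\partial Q}h\,\dd g,\ \int_{\partial Q}(Mg)\cdot\dd g\Big).
\]
It vanishes because $h\,\dd g=\dd v$ and $M$ is symmetric. A local solution has $M=h+M_0$ and $b=v+M_0g+b_0$, with $M_0$ symmetric. The last equation then makes $v\cdot\dd g$ closed.
\end{proof}

For $\beta\ge2/3$, case (a) covers all $\gamma<2-2\beta$. So (a) and (b) complete the first two rows of the table in the introduction, and (c) and (d) complete the third. Each coefficient above depends only on $p$ or only on $z$, and is admissible in the sense of \cite{ST}. As for the second condition in \eqref{eq:standing}, uniqueness can fail along a single path when $\beta(1+\gamma)<1$ \cite{Da}.

One borderline case remains open. For $f\in\cG^{\gamma,\gamma}$, the pairwise hypothesis in Corollary~\ref{cor:curv} is sufficient when $\beta>2/3$ and $\gamma+2\beta>2$. By (b) and (c), it is not sufficient when $\beta<2/3$ or $\gamma+2\beta\le2$. Example (d) does not satisfy this stronger hypothesis.

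\begin{question}
Is the pairwise hypothesis sufficient when $\beta=2/3<\gamma$?
\end{question}

\appendix

\section{Young equations along paths}\label{app:young}

In this appendix $f\in\cF^{a,\gamma}$, with $a\le\beta$, $a+\beta>1$ and $\beta(1+\gamma)>1$. Constants depend only on $L$, $[g]_\beta$, the exponents, the dimensions and a radius $R$. For a path $c$, define the Picard map
\[
(\cP_zy)_t=z+\int_0^tf(c_s,y_s)\,\dd(g\circ c)_s .
\]
The following estimates are standard, but we need to know what their constants depend on.

\begin{lemma}\label{lem:flow}
The map $\cP_z$ has a unique fixed point $y\in C^\beta$; denote its endpoint by $\Phi_c(z)$. If $|c|,|z|,|z'|\le R$, then
\begin{gather}
[y]_\beta\le C,\qquad|\delta y_{st}-f(c_s,y_s)\,\delta g_{c_sc_t}|\le C|t-s|^{a+\beta},\label{eq:flow1}\\
|\Phi_c(z)-\Phi_c(z')-(z-z')|\le C|c|^\beta|z-z'|.\label{eq:flow2}
\end{gather}
There is $\ell_R>0$ such that the iterates of $\cP_z$, started at the constant $z$, converge to $y$ whenever $|c|\le\ell_R$ and $|z|\le R$.
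\end{lemma}

\begin{proof}
Let $|c|\le1$ and $y_0=z$. By \eqref{eq:young}, $[\cP_zy]_\beta\le C_0(1+|z|+|c|^\beta[y]_\beta)$, with $C_0$ independent of $z$. If $C_0|c|^\beta\le1/2$, the set $\{[y]_\beta\le2C_0(1+|z|)\}$ is therefore invariant and contains every fixed point.

Let $y,y'$ start at $z,z'$, with $[y]_\beta,[y']_\beta\le K$. Then $f(c,y)-f(c,y')=N(y-y')$, where $N=\int_0^1D_zf(c,y'+\tau(y-y'))\,\dd\tau$. The coefficient $N$ is bounded in $C^\kappa$, where $\kappa=\min\{a,\beta\gamma\}>1-\beta$. So \eqref{eq:young} gives
\begin{equation}\label{eq:contr}
[\cP_zy-\cP_{z'}y']_\beta\le C_K\big(|z-z'|+|c|^\beta[y-y']_\beta\big).
\end{equation}
For short paths, all claims follow from the contraction principle, \eqref{eq:young} and \eqref{eq:contr}. The linear a priori bound excludes blow-up, and longer paths are handled by concatenation.
\end{proof}

By uniqueness, concatenation of paths corresponds to composition of the maps $\Phi_c$, and the reversed path $\bar c$ gives the inverse map. Put $H_Q(z)=\Phi_{\partial Q}(z)-z$.

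Let $f^\eta=f*\varrho_\eta$ be the mollification in $z$ with a standard kernel supported in the ball of radius $\eta\le1$. Then $f^\eta\in\cF^{a,\gamma}$ with constant $2L$, and $f^\eta\to f$ uniformly as $\eta\to0$. By \eqref{eq:flow1}, the Arzel\`a--Ascoli theorem and uniqueness,
\begin{equation}\label{eq:conv}
H^\eta_Q(z)\to H_Q(z),
\end{equation}
where $H^\eta$ refers to $f^\eta$. Also $f^\eta\in\cF^{a,1}$, with a constant depending on $\eta$.

\begin{lemma}\label{lem:holonomy}
Solutions of \eqref{eq:pfaff} are $\beta$-H\"older and are determined by their value at one point. The following are equivalent:
\begin{enumerate}
\item the system is integrable;
\item $H_Q=0$ for all $Q$;
\item for every $R$ there is $r_0>0$ such that $H_Q(z)=0$ whenever $|z|\le R$ and $r_Q\le r_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A solution is $\beta$-H\"older by \eqref{eq:pfaff}. By Theorem~\ref{thm:jets}, it solves the Young equation along every path. This gives uniqueness and (1)$\Rightarrow$(2). Clearly (2) implies (3).

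Assume (3). Up to backtracking, $\partial Q$ is a concatenation of loops $c\cdot\partial Q'\cdot\bar c$, with $Q'\in\cD_n(Q)$ and $|c|\le2r_Q$. For a given $z$, the points $\Phi_c(z)$ stay in a bounded set. So for large $n$ each of these loops fixes $z$, which gives (2).

Assume (2). A closed path with sides parallel to the axes can be reduced to a point by cancelling backtracks and by exchanging two consecutive sides across the rectangle they span. Hence $\theta_p=\Phi_c(\vartheta)$ is the same for all such paths $c$ from $p_0$ to $p$. Any $p,q$ are joined by such a path of length at most $\sqrt m\,|p-q|$, so \eqref{eq:flow1} gives \eqref{eq:pfaff}.
\end{proof}

\begin{lemma}[sewing]\label{lem:sewing}
Let $E_{ij}\colon I^m\times\R^d\to\R^d$ satisfy
\begin{equation}\label{eq:E}
|E_{ij}|\le\eps,\qquad|E_{ij}(p,z)-E_{ij}(q,w)|\le\eps(|p-q|^a+|z-w|),
\end{equation}
where either $a+2\beta>2$ or $\eps=0$. Put $\mu_Q(z)=\sum_{i<j}E_{ij}(p_Q,z)A^{ij}(Q)$. Assume that $H_Q(z)-\mu_Q(z)=o(r_Q^2)$, locally uniformly in $z$. Then $|H_Q(z)|\le C\eps$ for $|z|\le R$ and $r_Q\le r_0$. The constants $C$ and $r_0$ do not depend on the rate in the $o$-term.
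\end{lemma}

\begin{proof}
Let $r=r_Q$ be small and $|z|\le R+1$. Up to backtracking, $\partial Q$ is the concatenation of four loops $c_l\cdot\partial Q_l\cdot\bar c_l$, where $\cD_1(Q)=\{Q_1,\dots,Q_4\}$ and $|c_l|\le r$. Let $z_1=z,z_2,\dots,z_5=\Phi_{\partial Q}(z)$ be the successive images of $z$, and let $w_l=\Phi_{c_l}(z_l)$. By \eqref{eq:flow1}, $|w_l-z|\le C_1r^\beta$. By \eqref{eq:flow2},
\[
z_{l+1}-z_l=\Phi_{\bar c_l}(w_l+H_{Q_l}(w_l))-\Phi_{\bar c_l}(w_l)=H_{Q_l}(w_l)+O\big(r^\beta|H_{Q_l}(w_l)|\big).
\]
Moreover $|\mu_{Q_l}|\le C\eps r^{2\beta}$. By \eqref{eq:E} and the additivity of $A^{ij}$, $|\sum_l\mu_{Q_l}(w_l)-\mu_Q(z)|\le C\eps r^{a+2\beta}$. Therefore
\begin{equation}\label{eq:rec}
|H_Q(z)-\mu_Q(z)|\le(1+Cr^\beta)\sum_l|H_{Q_l}(w_l)-\mu_{Q_l}(w_l)|+C\eps r^{a+2\beta}.
\end{equation}

Now fix $Q$ and $|z_0|\le R$. Let $B_n$ be the closed ball with center $z_0$ and radius $C_1\sum_{0\le j<n}(2^{-j}r)^\beta$. This radius is at most $1$ if $r\le r_0$. Put
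\[
e_n=4^n\sup\{|H_{Q'}(z)-\mu_{Q'}(z)|:Q'\in\cD_n(Q),\ z\in B_n\}.
\]
By \eqref{eq:rec}, $e_n\le(1+C2^{-n\beta})e_{n+1}+C\eps2^{-n(a+2\beta-2)}$. By assumption, $e_n\to0$. Hence $e_0\le C\eps$, and so $|H_Q(z_0)|\le C\eps$.
\end{proof}

\section{Proofs of the results on jets}\label{app:jets}

\begin{proof}[Proof of Lemma~\ref{lem:critical}]
\emph{Step 1 (a density).} Let $a=\min\{\alpha,\beta\}$, so that $a+\beta>1$. Put $F_\phi(Q)=\int_{\partial Q}\phi(u)h\cdot\dd g$, and write $F$ for $F_\phi$ when $\phi(t)=t$. With $p=p_Q$ and $r=r_Q$, the hypotheses give
\[
F_\phi(Q)=\int_{\partial Q}(\phi(u)-\phi(u_p))(h-h_p)\cdot\dd g .
\]
On $Q$, the integrand has $a$-H\"older seminorm $O(r^{\alpha+\beta-a})$. Replacing $\phi(u)-\phi(u_p)$ by $\phi'(u_p)(u-u_p)$ changes it by a function with seminorm $O(r^{\alpha+2\beta-a})$. By \eqref{eq:young},
\begin{equation}\label{eq:Fphi}
F_\phi(Q)=O(r^{\alpha+2\beta}),\qquad F_\phi(Q)=\phi'(u_p)F(Q)+O(r^{\alpha+3\beta}).
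\end{equation}
If $\alpha+2\beta>2$, the first estimate finishes the proof. So let $\alpha+2\beta=2$, which forces $\alpha,\beta<1$.

After restricting to a rectangle and changing variables, the domain is $[0,1]^2$. On dyadic squares, $F$ is additive and $|F(Q)|\le C|Q|$. Hence $F(Q)=\int_Q\omega$ on these squares, for some $\omega\in L^\infty$. Summing the second estimate in \eqref{eq:Fphi} over small dyadic squares gives
\begin{equation}\label{eq:density}
F_\phi(Q)=\int_Q\phi'(u)\,\omega
\end{equation}
for positively oriented rectangles with dyadic vertices. By continuity, this holds without the restriction on the vertices. It remains to show that $\omega=0$ almost everywhere.

\emph{Step 2 (blow-up).} Suppose that $x_0$ is an interior Lebesgue point with $\omega(x_0)=b\ne0$. Put $u^r(x)=r^{-\beta}(u(x_0+rx)-u(x_0))$. Define $g^r$ in the same way, and $h^r$ with $r^{-\alpha}$ in place of $r^{-\beta}$. Use \eqref{eq:density} with $\phi(t)=\exp(r^{-\beta}(t-u(x_0)))$. Since the forms $\phi(u)\,\dd g^i$ are closed, any constant vector may be subtracted from $h$. Since $\alpha+\beta=2-\beta$, we obtain
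\[
\int_{\partial Q}e^{u^r}(h^r-\xi)\cdot\dd g^r=\int_Qe^{u^r(x)}\omega(x_0+rx)\,\dd x
\]
for every rectangle $Q\subset\R^2$, every $\xi\in\R^k$ and all small $r$. Along a sequence $r\to0$, the rescaled maps converge locally uniformly. The limits, which we again call $u,g,h$, have finite H\"older seminorms on $\R^2$, and
\begin{equation}\label{eq:limit}
\int_{\partial Q}e^u(h-\xi)\cdot\dd g=b\int_Qe^u .
\end{equation}

\emph{Step 3 (growth).} For $q\in\R^2$ and integers $n\ge1$, let $Q_n=q+[-n,n]^2$ and $S_n=\int_{Q_n}e^u$. The constants below do not depend on $q$ or $n$. Split $\partial Q_n$ into unit segments. These border distinct unit squares of $Q_{n+1}\setminus Q_n$, and the oscillation of $u$ on a unit square is bounded. By \eqref{eq:young}, the integral of $e^u(h-h_q)\cdot\dd g$ over a segment is at most $Cn^\alpha$ times the integral of $e^u$ over its square. So \eqref{eq:limit} gives $|b|S_n\le Cn^\alpha(S_{n+1}-S_n)$. Iterating, we find $\kappa>0$ such that
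\[
S_N\ge S_1\exp\big(\kappa(N^{1-\alpha}-1)\big)\qquad\text{for all $N$ and $q$.}
\]
Since $\beta<1$, the function $u(x)-|x|/N$ attains its maximum on $\R^2$. Choose $q$ to be a maximum point. Then $u\le u_q+\sqrt2$ on $Q_N$, so $S_N\le CN^2e^{u_q}\le CN^2S_1$. Since $\alpha<1$, the two bounds are incompatible for large $N$.
\end{proof}

\begin{lemma}\label{lem:cancel}
Let $\sigma\colon[0,\ell]\to T$ be a loop in a tree. Every partition of $[0,\ell]$ has a refinement $(t_i)$ such that $\sum_i\Theta(\sigma_{t_i},\sigma_{t_{i+1}})=0$ for every antisymmetric $\Theta\colon T\times T\to\R$.
\end{lemma}

\begin{proof}
Let $(s_j)$ be the partition. The arcs joining $\sigma_{s_j}$ to $\sigma_{s_{j+1}}$ form a finite tree. Take as its vertices the points $\sigma_{s_j}$ and the branch points. A curve in $T$ covers the arc between its endpoints. So in $[s_j,s_{j+1}]$ we can choose increasing times at which $\sigma$ visits the successive vertices of the corresponding arc. With these times added we obtain a closed walk on a finite tree, and such a walk crosses each edge equally often in both directions.
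\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tree}]
The first claim follows from Proposition~\ref{prop:closed} and Theorem~\ref{thm:zust}.

Write the group law of $\mathbb H$ as $(x,y,t)(x',y',t')=(x+x',y+y',t+t'+xy')$. A $2/3$-H\"older map $(u,v,t)$ into $\mathbb H$ has $u,v\in C^{2/3}$ and $\delta t_{pq}=u_p\,\delta v_{pq}+O(|q-p|^{4/3})$. Thus $\dd t=u\,\dd v$, and $(u,v)$ factors through some $\psi\colon I^m\to T$.

Suppose that $\psi_p=\psi_q$. Then $\delta t_{pq}=\int_{[pq]}u\,\dd v$ is the limit of the trapezoidal sums $\sum_i\frac12(u_{p_i}+u_{p_{i+1}})\,\delta v_{p_ip_{i+1}}$. By Lemma~\ref{lem:cancel}, these vanish for suitable arbitrarily fine partitions. So $t$ is constant on the fibers of $\psi$. The induced map on $T$ is continuous because $I^m$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Proposition~\ref{prop:scalar} gives (1)$\Rightarrow$(2). Assume (2), and let $h\,\dd g$ be closed. If $\alpha\le\beta$, apply Lemma~\ref{lem:critical} with $u=g$.

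Let $\alpha>\beta$, so that $\beta+2\alpha\ge2$ and $\alpha>2/3$. The form $g\,\dd h$ is closed, so $g\,\dd h=\dd F$ with $F\in C^\alpha$. Lemma~\ref{lem:critical}, with the roles of $g$ and $h$ exchanged and $u=h$, shows that $h\,\dd F$ is closed. By Corollary~\ref{cor:tree}, $(h,F)$ factors through a tree.

Choose a Lipschitz function $\chi$ with $\chi(s)=s^2$ on the range of $g$. Put $\Theta(x,y)=x\chi(y/x)$ for $x\ne0$, and $\Theta(0,y)=0$. Then $\Theta$ is odd, and
\[
|\Theta(\delta h_{pq},\delta F_{pq})-g_p^2\,\delta h_{pq}|\le C|\delta F_{pq}-g_p\,\delta h_{pq}|\le C|q-p|^{\alpha+\beta}.
\]
So $\int_{\partial Q}g^2\,\dd h$ is the limit of the sums of $\Theta(\delta h,\delta F)$ over fine partitions of $\partial Q$. It vanishes by Lemma~\ref{lem:cancel}. Integration by parts shows that $gh\,\dd g$ is closed.
\end{proof}

\section{Proof of the Frobenius theorems}\label{app:frob}

\begin{proof}[Proof of Theorem~\ref{thm:null}]
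Put $a=\min\{\alpha,\beta\}$. In both cases we show that $H^\eta_Q(z)=0$ for $|z|\le R$ and $r_Q\le r_0$, with $r_0$ independent of $\eta$. The theorem then follows from \eqref{eq:conv} and Lemma~\ref{lem:holonomy}. The remainder estimate in Theorem~\ref{thm:jets} is uniform in $z$, so $D_gf^\eta=(D_gf)^\eta$ and $f^\eta\in\cG^{\alpha,1}$. From now on we write $f$ for $f^\eta$ and $H$ for $H^\eta$.

\emph{Case (i).} Here $a+2\beta\ge2$. Starting from $\theta^0\equiv z$, we construct $g$-differentiable maps $\theta^n$ on $I^m$ with $D_g\theta^n\in C^a$. Given $\theta=\theta^n$, let $v=f(\cdot,\theta)$. Varying the two arguments of $f$ one at a time, we get
\[
\delta v_{pq}=D_gf(p,\theta_p)\,\delta g_{pq}+D_zf(p,\theta_p)\,\delta\theta_{pq}+O(|q-p|^{a+\beta}).
\]
Thus $v$ is $g$-differentiable, and $D_gv\in C^a$ because the derivatives of $f$ are Lipschitz in $z$. By Proposition~\ref{prop:closed}, $v\,\dd g$ is closed. Let $\theta^{n+1}$ be its primitive with value $z$ at $p_Q$.

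Along $\partial Q$, the maps $\theta^n$ are the Picard iterates, and each of them returns to $z$. By Lemma~\ref{lem:flow}, they converge if $|\partial Q|\le\ell_R$, and $\ell_R$ does not depend on $\eta$. Hence $H_Q(z)=0$.

\emph{Case (ii).} By Theorem~\ref{thm:chain}, every form $f(\cdot,z)\,\dd g$ is closed. Let $p=p_Q$, $r=r_Q$ and $c=\partial Q$, and define $\rho$ by \eqref{eq:rho}. Then $\int_{\partial Q}\rho(\cdot,z)\,\dd g=0$. In the estimates that follow, constants may depend on $\eta$. For $j\le2$, the functions $D_z^j\rho(\cdot,z)$ vanish at $p$ and have $\beta$-H\"older seminorm $O(r^\alpha)$ on $Q$.

Solve the ordinary differential equation $Y'(s)=f(p,Y)+s\,D_gf(p,Y)$, $Y(0)=z$, and put $\tilde y_t=Y(\delta g_{pc_t})$. This curve returns to $z$. By the chain rule,
\[
\cP_z\tilde y-\tilde y=\int_0^\cdot\rho(c,\tilde y)\,\dd(g\circ c),
\]
so $[\cP_z\tilde y-\tilde y]_\beta\le Cr^{\alpha+\beta}$. Let $y$ be the fixed point of $\cP_z$. For small $r$, \eqref{eq:contr} gives $[y-\cP_z\tilde y]_\beta\le Cr^{\alpha+2\beta}$. Also $[\rho(c,\tilde y)-\rho(c,z)]_\beta\le Cr^{\alpha+\beta}$. Together these estimates give
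\[
H_Q(z)=\int_{\partial Q}\rho(\cdot,z)\,\dd g+O(r^{\alpha+3\beta})=O(r^{\alpha+3\beta}).
\]
If $\alpha\le\beta$, then $\alpha+2\beta\ge2$. Otherwise $\alpha>2/3$ and $\beta>1/2$. In either case $\alpha+3\beta>2$, and Lemma~\ref{lem:sewing} with $\eps=0$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:expansion}
Under the assumptions of Theorem~\ref{thm:general}, for every $\varphi\in C_c^\infty(\R^d)$,
\[
\int\varphi(z)\big(H_Q(z)-\cK_f(Q,z)\big)\,\dd z=O(r_Q^{\alpha+2\beta})\qquad\text{as }r_Q\to0 .
\]
If $\gamma=1$, then $H_Q(z)-\cK_f(Q,z)=O(r_Q^{\alpha+2\beta})$ locally uniformly in $z$.
\end{lemma}

\begin{proof}
Let $p=p_Q$, $r=r_Q$ and $c=\partial Q$. Let $y_t=y_t(z)$ be the solution along $c$, and put $X_t=\delta g_{pc_t}$. Write $D_zf[\xi]$ for the matrix with columns $(D_zf_j)\xi$, and set
\[
W_t(z)=f(c_t,y_t)-f(c_t,z)-D_zf(p,z)[f(p,z)X_t].
\]
Then
\[
H_Q(z)=\int_{\partial Q}f(\cdot,z)\,\dd g+\sum_{i<j}[f_i,f_j](p,z)A^{ij}(Q)+\int_0^{|c|}W\,\dd X .
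\]
By \eqref{eq:zust}, the first two terms add up to $\cK_f(Q,z)+O(r^{\alpha+2\beta})$. Since $X$ is a loop, \eqref{eq:young} bounds the last term by $C[W]_\alpha r^{\alpha+\beta}$. So it suffices to prove that $[\int\varphi W\,\dd z]_\alpha\le Cr^\beta$, and that $[W(z)]_\alpha\le Cr^\beta$ when $\gamma=1$.

Let $s<t$ and $T_\tau(z)=(1-\tau)y_s(z)+\tau y_t(z)$. The hypotheses on $f$ and \eqref{eq:flow1} give
\begin{gather*}
|f(c_t,y_t)-f(c_s,y_t)-f(c_t,z)+f(c_s,z)|\le L|t-s|^\alpha|y_t-z|\le Cr^\beta|t-s|^\alpha,\\
f(c_s,y_t)-f(c_s,y_s)=\int_0^1D_zf(c_s,T_\tau(z))[\delta y_{st}]\,\dd\tau,\\
\delta y_{st}=f(p,z)\,\delta X_{st}+O(r^\alpha|t-s|^\beta).
\end{gather*}
Replacing $c_s$ by $p$ in $D_zf$ costs a further $O(r^\alpha|t-s|^\beta)$. Since $\alpha\le\beta$, we have $r^\alpha|t-s|^\beta\le Cr^\beta|t-s|^\alpha$. Therefore
\begin{equation}\label{eq:W}
\delta W_{st}(z)=\int_0^1\big(D_zf(p,T_\tau(z))-D_zf(p,z)\big)[f(p,z)\,\delta X_{st}]\,\dd\tau+O(r^\beta|t-s|^\alpha).
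\end{equation}
If $\gamma=1$, the integral is $O(r^\beta|t-s|^\beta)$, and we are done.

In general, let $B$ be a ball containing the $1$-neighborhood of $\operatorname{supp}\varphi$, and let $T=T_\tau$. By Lemma~\ref{lem:flow}, the supremum and the Lipschitz constant of $T-\mathrm{id}$ on $B$ are $O(r^\beta)$. So for small $r$ the map $T$ is bi-Lipschitz on $B$, its Jacobian is $1+O(r^\beta)$, and $T(B)\supseteq\operatorname{supp}\varphi$. If $N$ is bounded and continuous, and $\zeta$ is Lipschitz and supported in $\operatorname{supp}\varphi$, a change of variables gives
\[
\int\zeta\,(N\circ T)=\int_B(\zeta\circ T)(N\circ T)\det DT+O(r^\beta)=\int\zeta N+O(r^\beta).
\]
Apply this to the entries $N$ of $D_zf(p,\cdot)$ and $\zeta$ of $\varphi f(p,\cdot)$. It shows that the integral in \eqref{eq:W}, tested against $\varphi$, is again $O(r^\beta|t-s|^\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
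Suppose that the system is integrable. Then $H_Q=0$ by Lemma~\ref{lem:holonomy}. By Lemma~\ref{lem:expansion}, the additive function $Q\mapsto\int\varphi\,\cK_f(Q,\cdot)$ is $o(r_Q^2)$, so it vanishes. Since $\varphi$ is arbitrary and $\cK_f(Q,\cdot)$ is continuous, $\cK_f=0$.

Conversely, let $\cK_f=0$. The Riemann sums defining $\cK_f$ converge locally uniformly in $z$, so the integrals commute with mollification. Hence
\[
\cK_{f^\eta}(Q,z)=\sum_{i<j}\int_QE_{ij}(\cdot,z)\,\dd g^i\wedge\dd g^j,\qquad E_{ij}=[f_i^\eta,f_j^\eta]-[f_i,f_j]^\eta .
\]
Each $E_{ij}$ is a difference of two terms of the form
\[
(Nv)^\eta-N^\eta v^\eta=\frac12\iint\varrho_\eta(z-w)\varrho_\eta(z-w')\,\big(N(p,w)-N(p,w')\big)\big(v(p,w)-v(p,w')\big)\,\dd w\,\dd w',
\]
with $N=D_zf_j$ and $v=f_i$, or with $i$ and $j$ exchanged. On the support of the integrand, the increment of $N$ is $O(\eta^\gamma)$ and that of $v$ is $O(\eta)$. As functions of $p$, these increments have $\alpha$-H\"older seminorms $O(1)$ and $O(\eta)$ respectively. A derivative in $z$ falls on the kernels and costs a factor $\eta^{-1}$. Thus
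\[
|E_{ij}|\le C\eta^{1+\gamma},\qquad[E_{ij}(\cdot,z)]_\alpha\le C\eta,\qquad|D_zE_{ij}|\le C\eta^\gamma ,
\]
and \eqref{eq:E} holds with $a=\alpha$ and $\eps=C\eta^\gamma$.

For fixed $\eta$ we have $f^\eta\in\cF^{\alpha,1}$. So Lemma~\ref{lem:expansion} and \eqref{eq:zust} give $H_Q^\eta(z)-\mu_Q(z)=o(r_Q^2)$, locally uniformly in $z$. Now apply Lemma~\ref{lem:sewing} to $f^\eta$, regarded as an element of $\cF^{\alpha,\gamma}$ with constant $2L$. We get $|H_Q^\eta(z)|\le C\eta^\gamma$ for $|z|\le R$ and $r_Q\le r_0$, with $C$ and $r_0$ independent of $\eta$. By \eqref{eq:conv} and Lemma~\ref{lem:holonomy}, the system is integrable.
\end{proof}

\section{Construction of the examples}\label{app:examples}

Let $\lambda_n=\Lambda^n$, where $\Lambda$ is a large integer. Constants denoted by $C$ do not depend on $n$ or $\Lambda$. In both constructions we produce smooth maps with
\begin{equation}\label{eq:approx}
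\dd v_n=h_n\,\dd g_n+E_n,\qquad E_n\to0\text{ uniformly}.
\end{equation}
The differences $g_n-g_{n-1}$ will be $O(\lambda_n^{-\beta})$, with gradients $O(\lambda_n^{1-\beta})$. The differences $h_n-h_{n-1}$ will satisfy the same bounds with $\alpha$ in place of $\beta$. Since $\alpha,\beta<1$, it follows that $g_n\to g$ and $h_n\to h$ uniformly, with bounded seminorms in $C^\beta$ and $C^\alpha$. Integrating \eqref{eq:approx} along segments, we see that $v_n-v_n(0)$ is bounded in $C^\beta$ and converges uniformly on bounded sets to a map $v$ with $\dd v=h\,\dd g$.

\begin{proof}[Proof of Proposition~\ref{prop:scalar}]
The assumptions imply $\alpha,\beta<1$. Put $\nu=\alpha+\beta-1>0$. For a $2\pi$-periodic trigonometric polynomial on $\R^2$, let $\|u\|=\sum_\xi|\hat u(\xi)|$. This norm is submultiplicative and dominates the supremum. If the spectrum of $u$ lies in $[-N,N]^2$, then $\|\partial_iu\|\le N\|u\|$.

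Let $s_n=x_2$ for odd $n$ and $s_n=x_1$ for even $n$. We arrange that
\[
\dd v_n=h_n\,\dd g_n+e_n\,\dd s_{n+1},\qquad\|e_n\|\le\lambda_n^{-\nu},
\]
where $g_n-x_1$, $v_n-x_2$, $h_n$ and $e_n$ are real trigonometric polynomials with spectra in $[-3\lambda_n,3\lambda_n]^2$. Start with $g_0=x_1$, $v_0=x_2$, $h_0=0$ and $e_0=1$.

For the inductive step, write $\lambda=\lambda_{n+1}$, $s=s_{n+1}$ and $t=s_{n+2}$. Put
\[
w=\lambda^{-\beta}\sin\lambda s,\qquad\eta=2\lambda^{\beta-1}e_n\cos\lambda s,\qquad g_{n+1}=g_n+w,\qquad h_{n+1}=h_n+\eta .
\]
Then $\|\eta\|\le2\Lambda^\nu\lambda^{-\alpha}$ and $\eta\,\dd w=e_n(1+\cos2\lambda s)\,\dd s$. Therefore
\[
\dd(v_n+h_nw)-h_{n+1}\,\dd g_{n+1}=w\,\dd h_n-\eta\,\dd g_n-e_n\cos(2\lambda s)\,\dd s=:U\,\dd s+V\,\dd t .
\]
If $\Lambda\ge12$, all frequencies of $U$ satisfy $|\xi_s|\ge\lambda/2$ and $|\xi_t|\le6\lambda_n$. So $U=\partial_s\psi$, where $\psi$ has the same spectrum as $U$ and $\|\partial_t\psi\|\le12\Lambda^{-1}\|U\|$. Put $v_{n+1}=v_n+h_nw-\psi$ and $e_{n+1}=V-\partial_t\psi$. The required identity and the bound on the spectra then hold.

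Summing over the previous steps gives $\|\partial_ig_n\|\le C\lambda_n^{1-\beta}$ and $\|\partial_ih_n\|\le C\Lambda^\nu\lambda_n^{1-\alpha}$. Hence
\[
\|w\,\partial_ih_n\|\le C\Lambda^{\nu+\alpha-1}\lambda^{-\nu},\qquad\|\eta\,\partial_ig_n\|\le C\Lambda^{\nu+\beta-1}\lambda^{-\nu},\qquad\|\partial_t\psi\|\le C\Lambda^{\nu-1}\lambda^{-\nu}.
\]
Since $\nu+\max\{\alpha,\beta\}-1<0$, we get $\|e_{n+1}\|\le\lambda^{-\nu}$ for large $\Lambda$. This completes the induction.

In the limit, $g-x_1$ and $v-x_2$ are periodic. On the boundary of $Q=[0,2\pi]^2$, the contributions of the vertical sides to $\int v\,\dd g$ cancel. Those of the horizontal sides add up to $-4\pi^2$. So $v\,\dd g$ is not closed, and we rescale $Q$ to $I^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:vector}]
\emph{Step 1 (the signal).} Put $\kappa_n=\lambda_n^{1-\beta}$, so that $\kappa_n^2=\lambda_n^\alpha$. Let
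\[
w_n(x)=\lambda_n^{-\beta}(\cos\lambda_nx_1,\ \sin\lambda_nx_1,\ \cos\lambda_nx_2,\ \sin\lambda_nx_2),\qquad g_n=\sum_{l=0}^nw_l .
\]
We identify $\R^4$-valued $1$-forms with $4\times2$ matrices, and write $G_n=Dg_n$. To avoid a loss of derivatives we work with holomorphic maps, real at real points, on the $\rho$-neighborhoods $\Omega(\rho)$ of $[0,1]^2$ in $\mathbb C^2$. Transposes and dot products involve no conjugation.

On $\mathbb C^2$ we have $Dw_n^TDw_n=\kappa_n^2\,\mathrm{Id}$. On $\Omega(2/\lambda_n)$ we have $|w_n|\le C\lambda_n^{-\beta}$, $|Dw_n|\le C\kappa_n$ and $|G_n-Dw_n|\le C\Lambda^{\beta-1}\kappa_n$. So for large $\Lambda$ the matrix $P_n=G_n(G_n^TG_n)^{-1}$ is holomorphic there, and
\[
G_n^TP_n=\mathrm{Id},\qquad|G_n|\le C\kappa_n,\qquad|P_n|\le C/\kappa_n .
\]
If $N$ is a $4\times2$ matrix and $G_n^TN$ is symmetric, then
\[
\mathcal S_n(N)=NP_n^T+P_nN^T-P_n(G_n^TN)P_n^T
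\]
is symmetric, $\mathcal S_n(N)G_n=N$, and $|\mathcal S_n(N)|\le C|N|/\kappa_n$.

Let $J=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ and $E_n=P_nJ$. The identity
\begin{equation}\label{eq:flux}
\dd(v_n\cdot\dd g_n)=\dd x_1\wedge\dd x_2
\end{equation}
holds exactly when $G_n^T(Dv_n-E_n)=G_n^TDv_n-J$ is symmetric.

\emph{Step 2 (the iteration).} We construct $v_n$ and symmetric $h_n=\sum_{l\le n}\eta_l$ on $\Omega(1/\lambda_n)$ satisfying \eqref{eq:approx} and \eqref{eq:flux}. Start with $v_0=P_0(0,x_1)^T$, so that $v_0\cdot\dd g_0=x_1\,\dd x_2$, and with $\eta_0=\mathcal S_0(Dv_0-E_0)$.

For the inductive step, write $w=w_{n+1}$ and $\lambda=\lambda_{n+1}$. Consider the scalar $1$-form $\zeta=w^TE_n+\frac12w^T(\dd h_n)w$, identified with the column of its two coefficients. Put
\[
\phi=P_{n+1}\zeta,\qquad v_{n+1}=v_n+h_nw+\phi .
\]
Then $\phi\cdot\dd g_{n+1}=\zeta$. Using \eqref{eq:approx} and the symmetry of $h_n$, we find
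\[
v_{n+1}\cdot\dd g_{n+1}-v_n\cdot\dd g_n=v_n\cdot\dd w+w^Th_n\,\dd g_n+w^Th_n\,\dd w+\zeta=\dd\big(v_n\cdot w+\tfrac12w^Th_nw\big).
\]
So \eqref{eq:flux} holds for $n+1$. Consequently $G_{n+1}^TN$ is symmetric for
\[
N=Dv_{n+1}-E_{n+1}-h_nG_{n+1}=E_n-E_{n+1}+(\dd h_n)w+D\phi .
\]
With $\eta_{n+1}=\mathcal S_{n+1}(N)$, the identity in \eqref{eq:approx} holds for $n+1$.

\emph{Step 3 (estimates).} Let $b_n=\lambda_n^\alpha\sup_{\Omega(1/\lambda_n)}|\eta_n|$. For $\Lambda\ge4$, the Cauchy estimates give
\[
|\dd h_n|\le M:=C\sum_{l\le n}\lambda_l^{1-\alpha}b_l\qquad\text{on }\Omega(2/\lambda).
\]
On the same set, $|\phi|\le C\lambda^{-1}(\kappa_n^{-1}+\lambda^{-\beta}M)$. A second use of the Cauchy estimates gives $|N|\le C(\kappa_n^{-1}+\lambda^{-\beta}M)$ on $\Omega(1/\lambda)$. Since $|\eta_{n+1}|\le C|N|/\kappa_{n+1}$, we obtain
\[
b_{n+1}\le C\Lambda^{1-\beta}+C\sum_{l\le n}\Lambda^{-(n+1-l)(1-\alpha)}b_l .
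\]
Because $\alpha<1$, we can choose $\Lambda$ so that $C\sum_{j\ge1}\Lambda^{-j(1-\alpha)}\le1/2$. The sequence $(b_n)$ is then bounded. On $[0,1]^2$ this gives $\eta_n=O(\lambda_n^{-\alpha})$ and $D\eta_n=O(\lambda_n^{1-\alpha})$, while $|E_n|\le C/\kappa_n\to0$.

We may therefore pass to the limit as described at the start of this appendix. The limit $h$ is symmetric. By \eqref{eq:flux} and Stokes' theorem, $\int_{\partial Q}v\cdot\dd g=\lim_n\int_{\partial Q}v_n\cdot\dd g_n=|Q|$.
\end{proof}

\end{document}
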